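\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\lead}{\rightsquigarrow}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Minimal homeomorphisms with arbitrary action on $K$-theory]{Minimal homeomorphisms with arbitrary action on topological $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every pair of automorphisms of countable abelian groups is induced on reduced $K$-theory by a minimal, uniquely ergodic homeomorphism of a continuum of dimension at most four. The bound on the dimension is sharp. This answers two questions of Deeley, Putnam and Strung. We also realize, up to shape, every continuum and every self homotopy equivalence of a simply connected finite complex. Finally, we determine which automorphisms of a finitely generated first cohomology group come from minimal homeomorphisms of continua, and which pairs of groups are the $K$-theory of a crossed product by a minimal homeomorphism.
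\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

A homeomorphism of a compact metric space is \emph{minimal} when all of its orbits are dense. It is \emph{strictly ergodic} when, in addition, it preserves only one Borel probability measure. On a finite CW-complex, Lefschetz theory severely restricts the algebraic topology of a minimal homeomorphism. Deeley, Putnam and Strung \cite{DPS2} asked whether any restriction on $K$-theory remains on a general continuum, that is, a compact connected metric space.

\medskip
{\bf Question A:} If $G_0$ and $G_1$ are countable abelian groups, is $(\Z\oplus G_0,G_1)$ the $K$-theory of an infinite continuum that carries a minimal homeomorphism?

\medskip
{\bf Question B:} Can the automorphisms that the homeomorphism induces on $G_0$ and $G_1$ be prescribed as well?
\medskip

They answered Question A for finitely generated groups, by combining their point-like systems \cite{DPS1} with the skew products of Glasner and Weiss \cite{GW}. Towards Question B, they extended the method of Fathi and Herman \cite{FH} to realize the automorphisms induced by a finite order homeomorphism of a connected finite CW-complex. In general their spaces have the Hilbert cube as a factor. As far as we know, these are the strongest earlier results on the two questions. Our main theorem answers both in full.

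\begin{theorem}\label{ThmK}
Let $\sigma_0$ and $\sigma_1$ be automorphisms of countable abelian groups $G_0$ and $G_1$. There is a strictly ergodic homeomorphism $\alpha$ of an infinite continuum $X$ such that
\begin{enumerate}
\item $K^0(X)\cong\Z\oplus G_0$ and $K^1(X)\cong G_1$,
\item $\alpha^*=\id\oplus\,\sigma_0$ on $K^0(X)$ and $\alpha^*=\sigma_1$ on $K^1(X)$,
\item $\dim X\le4$ and $H^1(X)=0$.
\end{enumerate}
For some finite groups and automorphisms, (1) and (2) force $\dim X\ge4$.
\end{theorem}

One can also prescribe much more than groups. Call two self-maps \emph{shape conjugate} if they are conjugate in the shape category (see Section \ref{SecShape}). Their spaces then have isomorphic \v{C}ech cohomology rings and isomorphic $K$-theory rings, compatibly with the induced maps. Since finite order homeomorphisms are equicontinuous, the next theorem contains the realization result of \cite{DPS2} just described, now with a finite-dimensional space.

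\begin{theorem}\label{ThmShape}
Suppose that $\beta:W\to W$ is either
\begin{enumerate}
\item[(a)] an equicontinuous homeomorphism of a continuum, or
\item[(b)] a homotopy equivalence of a simply connected finite CW-complex.
\end{enumerate}
Then $\beta$ is shape conjugate to a strictly ergodic homeomorphism of an infinite continuum of dimension at most $\dim W+2$. In particular, every continuum has the shape of one that admits a strictly ergodic homeomorphism.
\end{theorem}

The analogue of Question B for \v{C}ech cohomology has a different answer, because minimality does impose a condition in degree one.

\begin{theorem}\label{ThmH}
For $k\ge1$ let $\sigma_k$ be an automorphism of a countable abelian group $M_k$. Assume that $M_1$ is free abelian of finite rank and that $M_2$ is free abelian. The following are equivalent:
\begin{enumerate}
\item there is a minimal homeomorphism $\alpha$ of an infinite continuum $X$ with $(H^k(X),\alpha^*)\cong(M_k,\sigma_k)$ for all $k\ge1$;
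\item every irreducible factor over $\mathbb Q$ of the characteristic polynomial of $\sigma_1$ has a root of modulus one.
\end{enumerate}
If $M_1=0$, then $\alpha$ can be taken strictly ergodic. If also $M_k=0$ for $k>d$, then we can have $\dim X\le\max(d,4)$.
\end{theorem}

Some hypothesis on $M_2$ is needed, for a reason unrelated to minimality (Proposition \ref{PropSharp}). We do not settle the cohomological problem for general automorphisms when $M_1$ is infinitely generated or $M_2$ is not free.

One motivation for \cite{DPS2} was the problem of finding the range of $K$-theory for crossed products by minimal homeomorphisms. This was solved in \cite{DPS3} for spaces with finitely generated $K$-theory. We solve it in general at the level of groups, leaving aside the order and the traces.

\begin{theorem}\label{ThmCP}
A pair $(\mathsf K_0,\mathsf K_1)$ of countable abelian groups is the $K$-theory of $C(X)\rtimes_\alpha\Z$, for some minimal homeomorphism $\alpha$ of an infinite compact metric space $X$, if and only if $\mathsf K_0$ has a non-zero torsion-free direct summand and $\mathsf K_1$ has a direct summand isomorphic to $\Z$. In that case $\alpha$ can be taken strictly ergodic, with $\dim X\le4$.
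\end{theorem}

The proofs separate the topology from the minimality. We first build a non-minimal system with the desired invariants, in which any orbit can be deformed through pseudo-orbits until it passes near any given point. Theorem \ref{ThmModel} then replaces this system by a minimal one of the same shape, without raising the dimension. That theorem descends from the method of Anosov and Katok \cite{AK}, which also underlies \cite{FH,GW,DPS2}. Here the conjugating homeomorphisms are replaced by the bonding maps of an inverse limit, which need not be invertible; Handel's construction on the pseudo-circle \cite{Han} is a precedent. The device of perturbing a map into a shift space along Rokhlin towers is borrowed from mean dimension theory \cite{Li2}. As in \cite{DPS2}, a point-like system is used to remove periodic points. Ours does not have to be minimal, and it is given by a formula.

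\section{Background}

\subsection{Dynamical systems and towers}\label{SecSBP}
A \emph{system} $(Y,S)$ is a homeomorphism $S$ of a non-empty compact metric space $(Y,d)$. It is \emph{aperiodic} if it has no periodic points. Measures are Borel probability measures. A system has the \emph{small boundary property} if $Y$ has a basis of open sets whose boundaries are null for every invariant measure. Uniquely ergodic systems have this property, since all but countably many spheres about a point are null. So do finite-dimensional aperiodic systems, by a theorem of Lindenstrauss \cite{Li1} (see also \cite{Sz}). The property passes to inverse limits, by pulling back bases.

We use the following standard consequence of Krieger's marker argument \cite{Kr}.

\begin{lemma}\label{LemTower}
Let $(Y,S)$ be aperiodic with the small boundary property, and let $L\ge1$ and $\eta>0$. There are finitely many open sets $V_i$ of diameter less than $\eta$ and compact sets $F_i\subset V_i$ such that
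\begin{enumerate}
\item the sets $S^kV_i$, for all $i$ and $0\le k<L$, are pairwise disjoint;
\item every sufficiently long orbit segment spends a proportion at least $1-\eta$ of its time in $\bigcup_i\bigcup_{0\le k<L}S^kF_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Borel sets whose boundary is null for all invariant measures form an $S$-invariant algebra $\mathcal A$. Take an integer $M>L/\eta$ and cover $Y$ by sets $U_1,\dots,U_p\in\mathcal A$ with $U_i\cap S^kU_i=\emptyset$ for $0<|k|<M$. Put
\[
D_i=U_i\setminus\bigcup_{j<i}\bigcup_{|k|<M}S^kD_j,\qquad D=\bigcup_iD_i .
\]
Every orbit visits $D$, with gaps between $M$ and $2M$. Starting at each visit, cut the time until the next visit into blocks of length $L$ and a remainder shorter than $L$. The set $V$ of initial points of blocks lies in $\mathcal A$. The sets $V,\dots,S^{L-1}V$ are disjoint, and their union has measure greater than $1-\eta$ for every invariant measure. Partition $V$ into finitely many members of $\mathcal A$ of diameter less than $\eta$, and let the $V_i$ be their interiors. This discards only a null set.

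The set of invariant measures is compact, and the measure of an open set is lower semicontinuous. Hence there are open sets $V_i'$, with closures $F_i\subset V_i$, such that $\bigcup_{i,k}S^kV_i'$ still has measure greater than $1-\eta$ for every invariant measure. If (2) failed, a limit of empirical measures would contradict this.
\end{proof}

\subsection{Shape, cohomology and dimension}\label{SecShape}
We write $H^*$ for \v{C}ech cohomology, with integer coefficients unless others are shown. For a CW-complex $\mathcal E$, let $[Y,\mathcal E]$ be the set of homotopy classes of maps $Y\to\mathcal E$. Inverse sequences of compact metric spaces satisfy
\begin{equation}\label{EqCont}
[\varprojlim Y_n,\mathcal E]=\varprojlim\nolimits^{\mathrm{op}}\,[Y_n,\mathcal E]:=\varinjlim\,[Y_n,\mathcal E];
\end{equation}
see \cite{MS}. Self-maps of $X$ and $Y$ are \emph{shape conjugate} if there are bijections $[X,\mathcal E]\cong[Y,\mathcal E]$, natural in $\mathcal E$, that intertwine the induced maps. Cohomology and $K$-theory are representable, so they are invariants of shape conjugacy. So is connectedness.

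By \eqref{EqCont}, a decreasing intersection $B$ of contractible compact metric spaces has the shape of a point, and every projection $B\times W\to W$ with $W$ compact is a shape equivalence. We also use Sher's theorem \cite{Sh}: a surjection between finite-dimensional compact metric spaces is a shape equivalence if all its fibres have the shape of a point.

Dimension means covering dimension. For compact metric spaces it is subadditive under products, and an upper bound on it is preserved by inverse limits and by countable unions of closed sets.

The Atiyah--Hirzebruch spectral sequence extends to finite-dimensional continua $X$ by continuity. It gives the following natural isomorphisms.
\begin{enumerate}
\item[(K1)] If $\dim X\le4$ and $H^1(X)=H^2(X)=0$, then $\tilde K^0(X)\cong H^4(X)$ and $K^1(X)\cong H^3(X)$.
\item[(K2)] If $\dim X\le3$, then $\tilde K^0(X)\cong H^2(X)$, and $K^1(X)$ is an extension of $H^1(X)$ by $H^3(X)$.
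\end{enumerate}

\section{Minimal models}

\subsection{Statement of the result}
Intervals of times will be intervals of integers.

\begin{definition}
Let $f:Y\to Y$ be continuous and $\delta>0$. A \emph{$\delta$-chain} is a sequence $c\in Y^\Z$ with $d(f(c_k),c_{k+1})<\delta$ for all $k$. A \emph{$\delta$-deformation} of $c^0$, \emph{supported} in a finite interval $(a,b)$, is a finite list $c^0,\dots,c^r$ of $\delta$-chains that agree outside $(a,b)$ and satisfy $d(c^i_k,c^{i+1}_k)<\delta$ for all $i$ and $k$.
\end{definition}

A continuous path of $\delta$-chains in which only finitely many entries move yields a $\delta$-deformation, by subdividing the parameter interval.

\begin{definition}
Let $(Y,S)$ be a system and write $o(x)=(S^kx)_{k\in\Z}$.
\begin{enumerate}
\item We write $x\lead y$ if, for every $\delta>0$, there is a $\delta$-deformation of $o(x)$ whose last chain has an entry within $\delta$ of $y$. The system is \emph{flexible} if $x\lead y$ for all $x,y\in Y$.
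\item Points $x,y$ are \emph{$(\delta,r)$-linked} if there are $x=x^0,\dots,x^r=y$ with $d(S^kx^i,S^kx^{i+1})<\delta$ for all $i<r$ and $k\in\Z$. The system is \emph{linked} if for every $\delta>0$ there is $r$ such that any two points are $(\delta,r)$-linked.
\end{enumerate}
\end{definition}

Being flexible or linked does not depend on the metric. For fixed $x$, the set of $y$ with $x\lead y$ is closed and contains the orbit of $x$.

\begin{theorem}\label{ThmModel}
Let $(Y,S)$ be a flexible aperiodic system with the small boundary property. Then $(Y,S)$ is shape conjugate to a minimal system $(X,\alpha)$ with $X$ infinite and $\dim X\le\dim Y$. If $(Y,S)$ is uniquely ergodic or linked, then $\alpha$ can be taken strictly ergodic.
\end{theorem}

\subsection{Properties of deformations}

\begin{lemma}\label{LemDef}
Let $(Y,S)$ be a system.
\begin{enumerate}
\item Let $c^0,\dots,c^r$ be a $\delta$-deformation of $o(x)$ supported in $(a,b)$. Write $e[c^i]$ for the sequence equal to $c^i$ on $(a,b)$ and to $e$ elsewhere. If $e$ is a $\delta$-chain sufficiently close to $o(x)$ on $[a,b]$, then $e,e[c^0],\dots,e[c^r]$ is a $\delta$-deformation.
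\item If $x,y$ are $(\delta,r)$-linked and $b-a\ge2r$, then $o(x)$ has a $\delta$-deformation supported in $(a,b)$ whose last chain equals $o(y)$ on $[a+r,b-r]$. In particular, linked systems are flexible.
\item The relation $\lead$ is transitive. In particular, a union of flexible subsystems with a common point is flexible.
\item The limit of an inverse sequence of flexible systems, with surjective bonding maps, is flexible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only finitely many new inequalities have to be checked. They are strict, they involve only the $e_k$ with $a\le k\le b$, and they hold for $e=o(x)$.

(2) Put $m(k)=\max(0,\min(k-a,b-k))$ and $c^i_k=S^kx^{\min(i,m(k))}$.

(3) Let $x\lead y\lead z$ and $\delta>0$. Choose a $\delta$-deformation of $o(y)$, supported in $(a,b)$, whose last chain comes within $\delta$ of $z$ at a time in $(a,b)$. If $\delta'\le\delta$ is small, then any $\delta'$-chain with an entry within $\delta'$ of $y$ is, after a shift of time, as close as we wish to $o(y)$ on $[a,b]$. Deform $o(x)$ to such a chain, and continue the deformation using (1).

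(4) Let $p_n$ be the projections, which are surjective. Given $\delta$, choose $n$ and $\delta'$ so that $d(p_nv,p_nw)<\delta'$ implies $d(v,w)<\delta$. Take a $\delta'$-deformation of $o(p_nx)$ that reaches within $\delta'$ of $p_ny$. Lift it entry by entry, using $S^kx$ whenever the entry at time $k$ is $p_nS^kx$. The result is a $\delta$-deformation of $o(x)$ that reaches within $\delta$ of $y$.
\end{proof}

We denote the shift on a sequence space by $\tau$, so that $(\tau c)_k=c_{k+1}$. The \emph{natural extension} of a continuous self-map $f$ of a compact metric space $A$ is the shift on
\[
\hat A=\{c\in A^\Z\mid f(c_k)=c_{k+1}\text{ for all }k\}=\varprojlim(A,f).
\]

\begin{lemma}\label{LemNat}
Let $x,y\in\hat A$. Suppose that for all $\delta$ and $N$ the sequence $x$ has a $\delta$-deformation, with respect to $f$, whose last chain equals $y$ on $[-N,N]$. Then $x\lead y$ in $\hat A$.
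\end{lemma}

\begin{proof}
Give $A^\Z$ the metric $\sup_k2^{-|k|}d(c_k,c'_k)$, for which $\tau$ is $2$-Lipschitz. Let $\epsilon>0$. By compactness there is $\delta<\epsilon$ such that every $\delta$-chain is at distance less than $\epsilon$ from $\hat A$. Take $c^0,\dots,c^r$ as in the hypothesis. Choose $\tilde c^{\,i}_k\in\hat A$ at distance less than $\epsilon$ from $\tau^kc^i$, and choose $\tau^kx$ whenever this is allowed. It is allowed if $i=0$ or if $|k|$ is large. So the $\tilde c^{\,i}$ form a $3\epsilon$-deformation of the orbit of $x$. For large $N$, the point $\tilde c^{\,r}_0$ is within $2\epsilon$ of $y$.
\end{proof}

\subsection{Proof of the result}
Let $(Y,S)$ be as in Theorem \ref{ThmModel}. Embed $Y$ isometrically in a Banach space and let $Q$ be its closed convex hull, which is compact. Put $\Omega=Q^\Z$, and identify $(Y,S)$ with a subsystem of $(\Omega,\tau)$ by means of $o$. Using the maximum metric on $Q\times Q$, define
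\[
\Omega_\delta=\{\omega\in\Omega\mid \operatorname{dist}((\omega_k,\omega_{k+1}),\operatorname{graph}S)\le\delta\text{ for all }k\}.
\]
These sets are closed and invariant, and they decrease to $Y$ as $\delta\to0$. For a function $\varphi$ on $\Omega$, write $\operatorname{Av}_N\varphi=\frac1N\sum_{k=0}^{N-1}\varphi\circ\tau^k$.

\begin{proposition}\label{PropKey}
Let $\delta,\epsilon>0$, and let $\mathcal O$ be a finite family of open subsets of $\Omega$, each meeting $Y$. Let $\mathcal F\subset C(\Omega,\R)$ be finite, and empty unless $(Y,S)$ is uniquely ergodic or linked. Then there are a homotopy of equivariant maps $\Phi^u:\Omega\to\Omega$ with $\Phi^0=\id$, and numbers $\delta'>0$, $N\ge1$ and $a_\varphi$, such that for all $\omega\in\Omega_{\delta'}$:
\begin{enumerate}
\item $\Phi^u(\omega)\in\Omega_\delta$ for all $u\in[0,1]$;
\item $\{\tau^k\Phi^1(\omega)\mid0\le k<N\}$ meets every member of $\mathcal O$;
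\item $|\operatorname{Av}_N\varphi(\Phi^1(\omega))-a_\varphi|<\epsilon$ for all $\varphi\in\mathcal F$.
\end{enumerate}
\end{proposition}

\begin{proof}
After shrinking the open sets, and approximating and rescaling the functions, we may assume that all of them depend only on the coordinates in some $[-w,w]$, that $\|\varphi\|\le1$, and that $\epsilon<1$. Put $\delta_0=\delta/3$.

{\bf Step 1: one orbit.} Given $L$ and numbers $a_\varphi\in[-1,1]$, call a sequence $c$ \emph{good} if every $\omega\in\Omega$ that agrees with $c$ on $(0,L)$ has these two properties: $\{\tau^k\omega\mid0\le k<L\}$ meets every member of $\mathcal O$, and $|\operatorname{Av}_L\varphi(\omega)-a_\varphi|<\epsilon/2$ for $\varphi\in\mathcal F$. We find $L$ and $a_\varphi$ such that every $o(x)$ has a $\delta_0$-deformation, supported in $(0,L)$, to a good chain.

Fix $O\in\mathcal O$ and $y\in O\cap Y$. If $\delta_1\le\delta_0$ is small, every $\delta_1$-chain $c$ with $d(c_k,y)<\delta_1$ satisfies $\tau^kc\in O$. By flexibility, each $o(x)$ therefore has a $\delta_0$-deformation supported in some $(-K,K)$ whose last chain $c$ satisfies $\tau^kc\in O$ for some $k$ with $|k|+w<K$. By Lemma \ref{LemDef}(1), the same $K$ works for all points near $x$. By compactness, one $K$ works for all $x$ and all $O$. Use the intervals $(0,2K),(2K,4K),\dots$ for the different members of $\mathcal O$. Consecutive intervals are separated by an entry that does not move, so these deformations can be performed one after another. The first property is then achieved inside $(0,L_0)$, where $L_0=2K|\mathcal O|$. If $\mathcal F$ is empty, any $L>L_0$ will do.

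If $Y$ has a unique invariant measure $\mu$, put $a_\varphi=\int\varphi\,d\mu$. Our chain agrees with $o(x)$ on $[L_0,\infty)$, and $\operatorname{Av}_L\varphi\to a_\varphi$ uniformly on $Y$. So the chain is good for all large $L$, independently of $x$.

If instead $Y$ is linked, fix $y_*\in Y$ and let $r$ correspond to $\delta_0$. By Lemma \ref{LemDef}(2), a further deformation in $(L_0,L)$ makes the chain agree with $o(y_*)$ on $[L_0+r,L-r]$. It is then good for large $L$, with $a_\varphi=\operatorname{Av}_L\varphi(o(y_*))$.

{\bf Step 2: all orbits.} For $x\in Y$, let $c^0,c^1,\dots$ be the deformation from Step 1. By Lemma \ref{LemDef}(1), the list $o(y),o(y)[c^0],o(y)[c^1],\dots$ is a $\delta_0$-deformation for all $y$ in an open neighbourhood $U_x$ of $x$. Interpolating linearly between its terms gives a continuous map
\[
\Psi_x:U_x\times[0,1]\to\Omega_{2\delta_0}.
\]
Here $\Psi_x(y,0)=o(y)$, the sequence $\Psi_x(y,1)$ is good, and $\Psi_x(y,u)_k=S^ky$ for $k\notin(0,L)$.

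Apply Lemma \ref{LemTower} with $\eta$ smaller than $\epsilon/8$ and smaller than a Lebesgue number of $\{U_x\}$. Choose $x_i$ with $V_i\subset U_{x_i}$, and continuous functions $\chi_i:Y\to[0,1]$ that have compact support in $V_i$ and equal $1$ on $F_i$. Define $h:Y\times[0,1]\to Q$ by
\[
h(S^ky,u)=\Psi_{x_i}(y,u\chi_i(y))_k\qquad(y\in V_i,\ 0\le k<L),
\]
and by $h(y,u)=y$ outside the towers. This map is continuous, and $h(y,0)=y$.

We have $h(y,u)=y$ on the bases $V_i$ as well as outside the towers. If a point is outside the towers or in a top level, then its image under $S$ is outside the towers or in a base. So the displayed formula also holds for $k=L$, and every pair $(h(y,u),h(Sy,u))$ lies within $2\delta_0$ of the graph of $S$.

Now consider the sequence $(h(S^ky,1))_k$, for any $y\in Y$. Whenever $S^ny\in F_i$, it agrees on $[n,n+L]$ with a translate of a good sequence. For large $N$, the blocks $[n,n+L)$ of this kind that lie in $[0,N)$ are disjoint and cover all but at most $\eta N+2L$ of its elements. Choose $N$ so that also $2L/N<\epsilon/8$. Then there is at least one such block, so the first $N$ shifts of the sequence meet every member of $\mathcal O$. The average of $\varphi$ over these shifts differs from $a_\varphi$ by at most $\epsilon/2+2(\eta+2L/N)<\epsilon$.

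{\bf Step 3: extension.} Since $Q$ is convex, Dugundji's extension theorem extends $h$ to $\Omega\times[0,1]$ with $h(\omega,0)=\omega_0$. Put $\Phi^u(\omega)_k=h(\tau^k\omega,u)$. Conditions (2) and (3) are open conditions on $\omega$. So is the condition that $(h(\omega,u),h(\tau\omega,u))$ be at distance less than $\delta$ from the graph of $S$ for all $u$. All three hold on $Y$, hence on some $\Omega_{\delta'}$. As $\Omega_{\delta'}$ is invariant, (1) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmModel}]
Fix a metric on $\Omega$ and a dense sequence $(\varphi_i)$ in $C(\Omega,\R)$. We choose inductively spaces $X_n=\Omega_{\delta_n}$, with $\delta_n$ decreasing to $0$, and equivariant maps $\Phi_n:\Omega\to\Omega$. For $j\le n$ write $\pi_{j,n}=\Phi_j\circ\dots\circ\Phi_{n-1}$, with $\pi_{n,n}=\id$.

At stage $n$ the maps $\pi_{j,n}$ are known. Cover $Y$ by a finite family $\mathcal O_n$ of open subsets of $\Omega$, each meeting $Y$, such that $\pi_{j,n}(O)$ has diameter less than $1/n$ for $O\in\mathcal O_n$ and $j\le n$. If $Y$ is finite-dimensional, we also require that no point of $\Omega$ lie in more than $\dim Y+1$ members. This is possible because a finite open cover of $Y$ extends to open subsets of $\Omega$ with the same nerve and nearly the same diameters. Choose $\delta_n<1/n$ so that $\mathcal O_n$ covers $X_n$. For $n>1$, also take $\delta_n$ smaller than $\delta_{n-1}$ and than the number $\delta'$ from the previous stage. Now apply Proposition \ref{PropKey} with $\delta_n$, $\epsilon=1/n$ and $\mathcal O_n$, and put $\Phi_n=\Phi^1$. In the uniquely ergodic and linked cases, use $\mathcal F=\{\varphi_i\circ\pi_{j,n}\mid i,j\le n\}$.

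Each $\Phi_n$ maps $X_{n+1}$ into $X_n$. Let $X=\varprojlim(X_n,\Phi_n)$, with projections $p_n$, and let $\alpha$ be induced by $\tau$.

The maps $\Phi_n:X_{n+1}\to X_n$ are homotopic to the inclusions, and $\bigcap X_n=Y$. So \eqref{EqCont} identifies $[X,\mathcal E]$ and $[Y,\mathcal E]$ with the same direct limit, on which both homeomorphisms act by $\tau^*$. This is a shape conjugacy.

The open covers $p_n^{-1}(\mathcal O_n)$ of $X$ have mesh tending to zero. This gives $\dim X\le\dim Y$. By Proposition \ref{PropKey}(2), every orbit in $X$ meets every member of each of these covers, so $\alpha$ is minimal. For each $q\ge1$, compactness shows that $\tau^q$ has no fixed point in $X_n$ when $n$ is large. Hence $X$ is aperiodic, and so infinite.

In the uniquely ergodic and linked cases, Proposition \ref{PropKey}(3) shows that the integrals of $\varphi_i\circ p_j$ against two invariant measures differ by at most $2/n$, for every $n\ge i,j$. These functions are dense in $C(X,\R)$, so the two measures coincide.
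\end{proof}

\section{Existence results for shapes}

\subsection{A point-like system}
We attach a plane, on which the dynamics is a translation, to an irrational rotation of the circle, in such a way that the circle becomes inessential. The construction is in the tradition of Borsuk's acyclic continuum without the fixed point property \cite{Bo}.

Write $\langle t\rangle=\max(0,\min(1,t))$, let $\mathbb T\subset\mathbb C$ be the unit circle, and let $S^2=\R^2\cup\{\infty\}$. Fix an irrational $\theta$ and define $\rho:\R^2\to\mathbb C$ by
\[
\rho(x,y)=e^{2\pi i\theta x}\bigl(1-\langle x\rangle+\langle x\rangle e^{2\pi i\langle y\rangle}\bigr).
\]
Outside the square $(0,1)^2$ we have $|\rho|=1$, and $\rho$ has degree one on the boundary of the square. Put
\[
B=(\mathbb T\times\{\infty\})\cup\{(\rho(v),v)\mid v\in\R^2\}\subset\mathbb C\times S^2 .
\]
Let $R:B\to B$ be multiplication by $e^{2\pi i\theta}$ on the circle, and translation of $v$ by $(1,0)$ on the graph of $\rho$. The map $\ell:\R\to B$ given by $\ell(s)=(e^{2\pi i\theta s},\infty)$ satisfies $R\ell(s)=\ell(s+1)$.

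\begin{proposition}\label{PropB}
The space $B$ is two-dimensional and is a decreasing intersection of contractible compact sets. The pair $(B,R)$ is an aperiodic, uniquely ergodic, linked system.
\end{proposition}

\begin{proof}
For $n\ge2$ put
\[
B_n=\{(\rho(v),v)\mid |v|\le n\}\cup(\mathbb T\times\{v\in S^2\mid |v|\ge n\}).
\]
This is a solid torus with a disc attached along a generator of its fundamental group, so it is contractible. The $B_n$ decrease to $B$. Since $B$ is the union of a circle and countably many closed discs, $\dim B=2$.

We have $\rho(x+1,y)=e^{2\pi i\theta}\rho(x,y)$ outside a bounded set. So $R$ is continuous at the points of the circle, and is a homeomorphism. It has no periodic points. Every invariant measure is carried by the circle, which gives unique ergodicity.

For $x\in\R$, the line $y\mapsto(\rho(x,y),(x,y))$ extends to a loop $\lambda_x:[-\infty,\infty]\to B$ based at $\ell(x)$. These loops form an equicontinuous family, and $R\circ\lambda_x=\lambda_{x+1}$. Given $\delta$, a fine subdivision of $[-\infty,\infty]$ therefore provides one $r$ such that every point is $(\delta,r)$-linked to a point of the circle. The circle is connected and $R$ is an isometry on it, so $B$ is linked.
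\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmShape} in case (a)]
Choose a metric on $W$ for which $\beta$ is an isometry. As $W$ is compact and connected, $(W,\beta)$ is linked. Hence $(B\times W,R\times\beta)$ is linked. It is also aperiodic, and shape conjugate to $(W,\beta)$.

The powers of $\beta$ have compact abelian closure. By the Peter--Weyl theorem, countably many continuous eigenfunctions separate the points of $W$. So $B\times W$ is an inverse limit of aperiodic systems $B\times W_n$ with $W_n\subset\mathbb C^n$, and it has the small boundary property. Apply Theorem \ref{ThmModel}.
\end{proof}

\subsection{Cascades}
We next describe self-maps under which every point eventually falls to the base point. For a pointed compact space $P$, let $CP$ be the reduced cone, obtained from $[-\infty,0]\times P$ by collapsing $\{-\infty\}\times P\cup[-\infty,0]\times\{*\}$ to a point $*$. Its points are written $[s,x]$.

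\begin{definition}\label{DefCascade}
The \emph{cascade of length $0$} is the identity map of a point. A \emph{cascade of length $m\ge1$} is built from a cascade $(W',f')$ of length $m-1$, a pointed finite-dimensional Peano continuum $P$, pointed maps $p:P\to W'$ and $g:P\to P$, and a pointed homotopy $h_u:P\to W'$ from $p\circ g$ to $f'\circ p$. Its space is $W=W'\cup_pCP$, where $[0,x]=p(x)$. Its map $f$ equals $f'$ on $W'$, and
\begin{equation}\label{EqCascade}
f[s,x]=\begin{cases}[s+1,g(x)]&s\le-1,\\ h_{s+1}(x)&-1\le s\le0.\end{cases}
\end{equation}
\end{definition}

The space $W$ is again a finite-dimensional Peano continuum. The quotient $W/W'$ is the reduced suspension $\Sigma P$, and the map induced on it is homotopic to $\Sigma g$. By induction, every point of $W$ is sent to $*$ by some power of $f$. The same is true of whole paths if small errors are allowed.

\begin{lemma}\label{LemPath}
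Let $(W,f)$ be a cascade, $\gamma_0:[0,1]\to W$ a path starting at $*$, and $\delta>0$. There are paths $\gamma_1,\dots,\gamma_n$ starting at $*$ such that $\gamma_n$ is constant and $d(f\gamma_k(u),\gamma_{k+1}(u))<\delta$ for all $k<n$ and all $u$.
\end{lemma}

\begin{proof}
We use induction on the length, the case of length $0$ being trivial. Choose an integer $N\ge1$ so that $D=\{[s,x]\mid s\le-N\}$ has diameter less than $\delta$. Put $D'=W'\cup\{[s,x]\mid s\ge-N\}$. These closed sets cover $W$, and $D\cap D'$ is a copy of $P$ containing $*$.

A map from a closed subset of $[0,1]$ to a Peano continuum extends over $[0,1]$. So we can redefine $f\gamma_0$ on $(f\gamma_0)^{-1}(D)$, keeping it unchanged on $(f\gamma_0)^{-1}(D\cap D')$, so that its values there lie in $D\cap D'$. The result is a path $\gamma_1$ in $D'$ that starts at $*$ and is within $\delta$ of $f\gamma_0$. Continue with $f\gamma_1,\dots,f^N\gamma_1$. The last of these lies in $W'$, where the inductive hypothesis applies.
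\end{proof}

To remove the fixed point we could multiply by $B$. A subspace of the product will do, and this saves dimensions.

\begin{proposition}\label{PropCascade}
Let $(W,f)$ be a cascade of positive length, with $W'$ as in Definition \ref{DefCascade}. There is an aperiodic, uniquely ergodic, flexible system $Y$ that contains $B$ as an equivariant retract and satisfies
\[
\dim Y\le\max(\dim W,\ \dim W'+2).
\]
It has an equivariant map to $W$, which is an isomorphism on cohomology if $f$ is, and a shape equivalence if $f$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Put
\[
A=(B\times W')\cup\{(\ell(s),[s,x])\mid-\infty<s\le0,\ x\in P\}.
\]
This is a closed subset of $B\times W$, and $R\times f$ maps it into itself. Let $Y=\hat A$. Its points are sequences $(b_k,w_k)$. Those with all $w_k=*$ form a copy of $B$, onto which $Y$ retracts equivariantly. In particular $Y$ is aperiodic.

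The projection $A\to W$ has fibre $B$ over $W'$ and is a homeomorphism over $W\setminus W'$. This gives the bound on $\dim A$, and hence on $\dim Y$. By Sher's theorem the projection is a shape equivalence. Thus $[Y,\mathcal E]=\varinjlim([W,\mathcal E],f^*)$, which proves the last sentence of the statement.

Let $y=(b_k,w_k)\in Y$. Since $w_k=*$ for large $k$, all forward limit points of $y$ lie in $B$. By Poincar\'e recurrence every invariant measure is carried by $B$, so $Y$ is uniquely ergodic. Also $y\lead b$ for some $b\in B$, and $B$ is flexible. To prove that $Y$ is flexible, it is therefore enough to show that $(b_k,*)_k\lead y$ when $y\notin B$.

Let $W_0\subset\dots\subset W_m=W$ be the successive stages of the cascade. Let $j\ge1$ be least such that all $w_k$ lie in $W_j$. For all sufficiently negative $k$ we then have $w_k=[s_k,x_k]\in W_j\setminus W_{j-1}$, and $s_{k+1}=s_k+1$. Given $\delta$ and $N$, choose such an index $K\le-N$ so negative that all points $[s_K,x]$ of the $j$th cone are within $\delta$ of $*$. Choose a path $x(u)$ from $*$ to $x_K$ in the base of that cone. Choose $N'\ge N$ with $s_K+N'-K\ge0$, and put
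\[
\gamma_k(u)=*\quad(k<K),\qquad \gamma_k(u)=f^{k-K}[s_K,x(u)]\quad(K\le k\le N').
\]
The path $\gamma_{N'}$ lies in $W_{j-1}$. By Lemma \ref{LemPath} we can continue the sequence by paths in $W_{j-1}$, starting at $*$ and with errors less than $\delta$, that are eventually constant.

All points $(b_k,\gamma_k(u))$ lie in $A$. This is clear unless $j=m$ and $K\le k\le N'$. In that case $b_K=\ell(s_K)$, so it holds for $k=K$, and then for the other $k$ by invariance of $A$. We have thus obtained a path of $\delta$-chains in $A$ in which only finitely many entries move. It starts at $(b_k,*)_k$ and ends at a chain equal to $y$ on $[-N,N]$. Lemma \ref{LemNat} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmShape} in case (b)]
By \cite[Proposition 4C.1]{Hat}, we may replace $W$ by a homotopy equivalent finite complex, of no greater dimension, with one $0$-cell, no $1$-cells, and pointed attaching maps. Then $W^k=W^{k-1}\cup_pCP_k$ for $k\ge2$, where $P_k$ is a finite wedge of $(k-1)$-spheres. Let $\chi:CP_k\to W^k$ be the characteristic map.

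We homotope $\beta$ to a cascade, one skeleton at a time. Suppose that $\beta$ is cellular and that its restriction $f'$ to $W^{k-1}$ is a cascade. As $W^{k-1}$ is simply connected, the Hurewicz theorem shows that the $k$-cells generate $\pi_k(W^k,W^{k-1})$. So the homomorphism
\[
\pi_{k-1}(P_k)\cong\pi_k(CP_k,P_k)\to\pi_k(W^k,W^{k-1})
\]
is onto. Applying this to each cell, we find $g:P_k\to P_k$ such that $\chi\circ Cg$ and $\beta\circ\chi$ are homotopic as pointed maps of pairs. The homotopy restricts on $P_k$ to a homotopy $h_u$ from $p\circ g$ to $f'\circ p$. Absorbing $h_u$ into the collar $-1\le s\le0$ shows that $\beta|W^k$ is homotopic, relative to $W^{k-1}$, to the map \eqref{EqCascade}. Extend this homotopy over $W$, and make the resulting map cellular relative to $W^k$.

After finitely many steps $\beta$ is a cascade. Now apply Proposition \ref{PropCascade} and Theorem \ref{ThmModel}.
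\end{proof}

\section{Prescribed automorphisms on $K$-theory and cohomology}

\subsection{Higher degrees and $K$-theory}
For a countable set $I$ and $n\ge1$, let $\Sp^n(I)$ be the one-point compactification of $I\times\R^n$. This shrinking wedge of spheres is a Peano continuum. Its reduced cohomology is the free abelian group $\Z^{(I)}$, in degree $n$. A map into it is continuous exactly when its composite with the collapse onto each sphere is continuous. Call a pointed map $\Sp^n(J)\to\Sp^n(I)$ \emph{tame} if each $\{i\}\times\R^n$ meets the images of only finitely many spheres. Composites of tame maps are tame.

\begin{lemma}\label{LemTame}
Every homomorphism $\Z^{(I)}\to\Z^{(J)}$ is induced by a tame map $\Sp^n(J)\to\Sp^n(I)$. For $n=2$, tame maps that induce the same homomorphism are pointed homotopic.
\end{lemma}

\begin{proof}
Let the homomorphism send $e_i$ to $\sum_ja_{ij}e_j$. In the $j$th sphere choose disjoint open balls, one for each $i$ with $a_{ij}\ne0$. Map the ball for $i$ onto the $i$th sphere with degree $a_{ij}$, and map everything outside the balls to the base point. Each $i$ involves only finitely many balls, so the map is continuous and tame.

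For the second statement we use the theorem of Eda and Kawamura \cite{EK} that the degrees on the individual spheres give an isomorphism $\pi_2(\Sp^2(I))\cong\Z^I$. Let $I_j$ be the set of $i$ for which $\{i\}\times\R^2$ meets the image of the $j$th sphere under one of the two maps. The two restrictions to that sphere have the same degrees, so they are pointed homotopic within $\Sp^2(I_j)$. Each $i$ lies in only finitely many $I_j$, so these homotopies together form a continuous homotopy.
\end{proof}

\begin{proposition}\label{PropMoore}
Let $k\ge2$ and let $\sigma$ be an automorphism of a countable abelian group $M$, which is free if $k=2$. There is an aperiodic, uniquely ergodic, flexible system $Y(M,k)$, of dimension at most $\max(k,4)$, that contains $B$ as an equivariant retract and whose reduced cohomology is $(M,\sigma)$, concentrated in degree $k$.
\end{proposition}

\begin{proof}
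By Proposition \ref{PropCascade} it suffices to find a cascade with this cohomology and suitable dimensions.

Any endomorphism of $\Z^{(I)}$ is induced by a tame map $g$ of $P=\Sp^1(I)$. Taking $W'$ to be a point, we get a cascade on $\Sigma P=\Sp^2(I)$ whose map is tame and induces the same endomorphism. This settles $k=2$.

For $k=3$, choose a resolution
\[
0\to\Z^{(I)}\xrightarrow{\ \iota\ }\Z^{(J)}\to M\to0
\]
and lift $\sigma$ to endomorphisms $\sigma_J$ and $\sigma_I$ with $\sigma_J\iota=\iota\sigma_I$. Let $(W',f')$ be the cascade just constructed for $\sigma_I$. Put $P=\Sp^2(J)$, and choose tame maps $p:P\to W'$ and $g:P\to P$ inducing $\iota$ and $\sigma_J$. By Lemma \ref{LemTame}, $p\circ g$ and $f'\circ p$ are pointed homotopic, so these data define a cascade $(W,f)$. In the exact sequence of $(W,W')$, the connecting map $H^2(W')\to H^3(\Sigma P)$ is $\pm\iota$, and $f$ acts on $H^3(\Sigma P)$ by $\sigma_J$. Hence $W$ has the required cohomology. Moreover $\dim W\le3$ and $\dim W'+2\le4$.

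For $k\ge4$, let $(P,g)$ be the cascade constructed for $k-1$, and let $W'$ be a point. Then $W=\Sigma P$ has the required cohomology, and $\dim W\le k$.
\end{proof}

We take $Y(0,k)=B$. Before proving the main theorem we explain why dimension three is not enough. Like Carlsson's counterexample to Steenrod's problem \cite{Ca}, the obstruction comes from cohomology operations.

\begin{proposition}\label{PropSharp}
Let $G=\F_2[t]/(1+t)^3$, and let $\sigma$ be multiplication by $t$. No homeomorphism $\alpha$ of a continuum $X$ with $H^1(X)=H^3(X)=0$ satisfies $(H^2(X),\alpha^*)\cong(G,\sigma)$.
\end{proposition}

\begin{proof}
Suppose that one does. The coefficient sequence shows that the Bockstein map $H^1(X;\F_2)\to H^2(X)$ and the reduction $H^2(X)\to H^2(X;\F_2)$ are isomorphisms. Their composite is $Sq^1$, which in degree one is the cup square. The cup product therefore gives a symmetric bilinear product on $G$ with $x\cdot x=x$ and $t(x\cdot y)=tx\cdot ty$.

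Write $x_i=t^i\in G$. Then $x_4=x_0$ and $x_0+x_1+x_2+x_3=0$. Taking the product with $x_0$ gives
\[
x_0=x_0\cdot x_1+x_0\cdot x_3+x_0\cdot x_2=(1+t)(x_3\cdot x_0)+x_0\cdot x_2 .
\]
The element $x_0\cdot x_2$ is fixed by $t^2$. So it lies in the kernel of $(1+t)^2$, which is $(1+t)G$. Hence $x_0=1$ lies in $(1+t)G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmK}]
Glue $Y(G_1,3)$ and $Y(G_0,4)$ along $B$. The resulting system $Y$ is aperiodic, uniquely ergodic and of dimension at most four. It is flexible by Lemma \ref{LemDef}(3). Since $B$ is acyclic, the Mayer--Vietoris sequence shows that the reduced cohomology of $Y$ consists of $(G_1,\sigma_1)$ in degree three and $(G_0,\sigma_0)$ in degree four. Theorem \ref{ThmModel} and (K1) give the required system.

For the last statement, take $G_1=0$ and take $(G_0,\sigma_0)$ from Proposition \ref{PropSharp}. By (K2), a realization of dimension at most three would contradict that proposition.
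\end{proof}

\subsection{Degree one}
The necessity of the condition in Theorem \ref{ThmH} rests on the semiconjugacy argument of Franks \cite{Fr}, which dos Santos and Urz\'ua-Luz \cite{SU} applied to minimal homeomorphisms of tori. For sufficiency we deform orbits along the directions of zero exponential growth. Using a torus would create unwanted higher cohomology, so we use free nilmanifolds.

\begin{lemma}\label{LemControl}
Let $a$ be an automorphism of a simply connected nilpotent Lie group $H$, such that all eigenvalues of its derivative have modulus one. Let $g\in H$ and let $V$ be a neighbourhood of the identity $e$. There are paths $g_k:[0,1]\to H$, $k\in\Z$, starting at $e$ and constant for all but finitely many $k$, such that $g_0(1)=g$ and $g_{k+1}(u)\,a(g_k(u))^{-1}\in V$ for all $k$ and $u$.
\end{lemma}

\begin{proof}
We use induction on $\dim H$, the trivial group being clear. Let $Z$ be a minimal non-trivial $a$-invariant vector subspace of the centre. Then $a|Z$ is irreducible with eigenvalues of modulus one, so it preserves a norm. Choose a neighbourhood $V'$ of $e$ with $V'V'\subset V$, and a continuous section $s:H/Z\to H$ with $s(e)=e$. Let $\bar g_k$ be paths in $H/Z$ as in the statement, for $gZ$ and $s^{-1}(V')$. Define lifts $g'_k$ of these paths by $g'_k=e$ for very negative $k$ and
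\[
g'_{k+1}=s\bigl(\bar g_{k+1}\,a(\bar g_k)^{-1}\bigr)\,a(g'_k).
\]
There are $K>0$ and a path $z$ in $Z$, starting at the identity, such that $g'_k=a^{k-K}z$ for $k\ge K$. Also $g=g'_0(1)w$ for some $w\in Z$. Writing $Z$ additively, put
\[
z_k(u)=u\,\langle1-|k|/m\rangle\,a^kw-\langle(k-K)/m\rangle\,a^{k-K}z(u).
\]
Then $\|z_{k+1}(u)-az_k(u)\|\le(\|w\|+\|z(u)\|)/m$. For large $m$ all these differences lie in $V'$, and the paths $g_k=g'_kz_k$ have the required properties.
\end{proof}

Write $M_1=\Hom(F,\Z)$, where $F$ is a free group of finite rank. By Nielsen's theorem, $\sigma_1$ is induced by an automorphism of $F$. Let $\Gamma_c$ be the largest nilpotent quotient of $F$ of class at most $c$, let $N_c$ be its real Malcev completion, and put $E_c=N_c/\Gamma_c$. The automorphism of $F$ induces automorphisms of the $N_c$ and pointed homeomorphisms of the $E_c$, all denoted by $a$. They commute with the natural surjections $E_{c+1}\to E_c$.

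\begin{lemma}\label{LemNilFlex}
If condition (2) of Theorem \ref{ThmH} holds, then $(B\times E_c,R\times a)$ is flexible.
\end{lemma}

\begin{proof}
Let $\mathfrak h$ be the largest invariant subspace of the Lie algebra $\mathfrak n_c$ on which all eigenvalues of $a$ have modulus one. It is a subalgebra, because eigenvalues multiply under brackets. Put $H=\exp\mathfrak h$.

Regard the elements of $M_1$ as linear functionals on $\mathfrak n_c$. Those that vanish on $\mathfrak h$ form a $\sigma_1$-invariant subgroup, on which $\sigma_1$ has no eigenvalue of modulus one. By (2), this subgroup is zero. As $M_1$ is countable, some $v\in\mathfrak h$ is annihilated by no non-zero element of $M_1$. The flow $\exp(tv)$ is then minimal on the torus $N_c/[N_c,N_c]\Gamma_c$. By Green's theorem \cite{AGH}, a nilflow is minimal whenever its projection to this torus is. So every $H$-orbit is dense in $E_c$.

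Let $(b,x)\in B\times E_c$, $g\in H$ and $\delta>0$. Apply Lemma \ref{LemControl} with a neighbourhood $V$ whose elements move every point of $E_c$ by less than $\delta$. Then $(R^kb,\,g_k(u)\,a^kx)_k$ is a path of $\delta$-chains, and so $(b,x)\lead(b,gx)$. By density, $(b,x)\lead(b,x')$ for all $x'$. Since $B$ is linked, also $(b,x')\lead(b',x')$ for all $b'$.
\end{proof}

The next fact is known from the theory of nilpotent completions. We include a proof.

\begin{lemma}\label{LemNilCoh}
The space $E=\varprojlim E_c$ satisfies $(H^1(E),a^*)=(M_1,\sigma_1)$, and $H^k(E)=0$ for $k\ge2$.
\end{lemma}

\begin{proof}
Each $E_c$ is a $K(\Gamma_c,1)$. So $H^k(E;\Lambda)=\varinjlim H^k(\Gamma_c;\Lambda)$ for any coefficient group $\Lambda$, and $H^1(E;\Lambda)=\Hom(F,\Lambda)$. Let $k\ge2$.

By Nomizu's theorem \cite{No}, $H^k(E_c;\R)$ is the cohomology of the free nilpotent Lie algebra $\mathfrak n_c$. Its cochain complex is graded by total bracket length. For $c\ge w$, the part of length $w$ is independent of $c$ and is dual to the corresponding part of the chain complex of the free Lie algebra. A free Lie algebra has no homology above degree one. Hence $H^k(E;\R)=0$, and $H^k(E)$ is a torsion group.

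Let $p$ be prime. A finitely generated torsion-free nilpotent group has the same mod $p$ cohomology as its pro-$p$ completion. Indeed, this holds for $\Z$, and pro-$p$ completion is exact on finitely generated nilpotent groups, so it follows by induction from the Hochschild--Serre sequences of central extensions by $\Z$. The inverse limit of the pro-$p$ completions of the $\Gamma_c$ is a free pro-$p$ group, which has cohomological dimension at most one \cite[Chapter I, \S4]{Se}. Hence $H^k(E;\F_p)=0$.

It follows that $H^{k-1}(E)\to H^{k-1}(E;\F_p)$ is onto for all $k\ge2$. So $H^k(E)$ has no $p$-torsion for any $p$, and it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmH}]
Assume (1), and suppose that an irreducible factor $q$ has no root of modulus one. Then $\ker q(\sigma_1)$ is a non-zero invariant subgroup of $H^1(X)=[X,\R/\Z]$. A basis of it gives a map $\varphi:X\to\R^n/\Z^n$ that is not null-homotopic and satisfies
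\[
\varphi\circ\alpha=T\varphi+\psi\pmod{\Z^n},
\]
where $T\in GL_n(\Z)$ is hyperbolic and $\psi\in C(X,\R^n)$. The operator $\xi\mapsto\xi\circ\alpha-T\xi$ on $C(X,\R^n)$ is invertible, by geometric series on the stable and unstable subspaces. Subtracting the preimage of $\psi$ from $\varphi$, we may assume that $\varphi\circ\alpha=T\varphi$. Then $\varphi(X)$ is a connected minimal set of an expansive homeomorphism. Minimal sets of expansive homeomorphisms are zero-dimensional, by a theorem of Ma\~n\'e \cite{Ma}. So $\varphi$ is constant, a contradiction.

Now assume (2). For $n\ge2$, let $Y_n$ be obtained by gluing
\[
B\times E_n,\quad Y(M_2,2),\ \dots,\ Y(M_n,n)
\]
along their copies of $B$, the first copy being $B\times\{e\Gamma_n\}$. This system is finite-dimensional and aperiodic. It is flexible by Lemmas \ref{LemNilFlex} and \ref{LemDef}(3). The map $E_{n+1}\to E_n$ and the retraction $Y(M_{n+1},n+1)\to B$ give an equivariant surjection $Y_{n+1}\to Y_n$. The inverse limit $Y$ is aperiodic and flexible, and it has the small boundary property.

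The reduced cohomology of $Y_n$ is the direct sum of that of its pieces. By continuity and Lemma \ref{LemNilCoh}, $H^k(Y)$ is $(M_k,\sigma_k)$ for every $k\ge1$. Theorem \ref{ThmModel} now gives (1).

If $M_1=0$, then each $E_n$ is a point. So each $Y_n$ is uniquely ergodic, and hence so is $Y$. If also $M_k=0$ for $k>d$, then $\dim Y\le\max(d,4)$.
\end{proof}

\begin{example}
The matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ is the action of a strictly ergodic homeomorphism of a continuum on $H^2$, and of another on $K^1$. It is never the action of a minimal homeomorphism of a continuum on $H^1$. Exponential growth on $H^1$ is nevertheless possible. The Salem polynomial $t^4-t^3-t^2-t+1$ is irreducible and has two roots on the unit circle, so its companion matrix occurs. By contrast, on tori of dimension at most four, only roots of unity occur as eigenvalues \cite{SU}.
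\end{example}

\section{The $K$-theory of crossed products}

\begin{proof}[Proof of Theorem \ref{ThmCP}]
For necessity, let $X_\alpha$ be the mapping torus of $\alpha$. Then $K_j(C(X)\rtimes_\alpha\Z)\cong K^{1-j}(X_\alpha)$; see \cite[Section 10.4]{Bl}. Restriction to a point splits off a copy of $\Z$ from $K^0(X_\alpha)$. The determinant splits off the torsion-free group $H^1(X_\alpha)$ from $K^1(X_\alpha)$. This group is non-zero, because a real-valued lift of the canonical map $X_\alpha\to\R/\Z$ would be unbounded along the suspension flow.

Conversely, let $\mathsf K_0=H\oplus G_0$ and $\mathsf K_1=\Z\oplus G_1$, with $H$ non-zero and torsion-free. If $H\cong\Z$, let $(Y_0,S)=(B,R)$. Otherwise $H$ embeds as a dense subgroup of $\R$, and is then a simple dimension group with a unique state. By \cite{HPS}, there is a uniquely ergodic Cantor minimal system $(Y_0,S)$ with this dimension group. In both cases $Y_0$ is aperiodic, uniquely ergodic and flexible, $K^1(Y_0)=0$, and $1-S^*$ has kernel $\Z$ and cokernel $H$ on $K^0(Y_0)$.

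Choose a pointed continuum $P$ with $\dim P\le4$, $\tilde K^0(P)\cong G_0$ and $K^1(P)\cong G_1$; Theorem \ref{ThmK} supplies one. Let $\Theta$ be the one-point compactification of $\Z\times(P\setminus\{*\})$, and read $(k,*)$ as its point $\infty$. Fix $y_0\in Y_0$, define $\iota_k:P\to Y_0\times\Theta$ by $\iota_k(x)=(S^ky_0,(k,x))$, and put
\[
Y=(Y_0\times\{\infty\})\cup\bigcup_{k\in\Z}\iota_k(P).
\]
This set is closed, has dimension at most four, and is invariant under the product of $S$ with the shift of $\Theta$. The resulting system is aperiodic and uniquely ergodic. The maps $\iota_k$ are equicontinuous and are permuted by the dynamics. Since $P$ is connected, for every $\delta$ there is $r$ such that $\iota_k(x)$ and $\iota_k(*)$ are $(\delta,r)$-linked. So $Y$ is flexible, by Lemma \ref{LemDef}(2) and (3).

Let $(X,\alpha)$ be the strictly ergodic system given by Theorem \ref{ThmModel}. Since $Y_0$ is an equivariant retract of $Y$ and $Y/Y_0=\Theta$,
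\[
K^0(X)\cong K^0(Y_0)\oplus\bigoplus_\Z G_0,\qquad K^1(X)\cong\bigoplus_\Z G_1,
\]
and $\alpha^*$ shifts the summands indexed by $\Z$. Thus $1-\alpha^*$ has kernel $\Z$ and cokernel $H\oplus G_0$ on $K^0(X)$, and it has kernel $0$ and cokernel $G_1$ on $K^1(X)$. The Pimsner--Voiculescu sequence \cite[Theorem 10.2.1]{Bl} gives
\[
K_0(C(X)\rtimes_\alpha\Z)\cong H\oplus G_0,\qquad K_1(C(X)\rtimes_\alpha\Z)\cong G_1\oplus\Z .\qedhere
\]
\end{proof}

\end{document}
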